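\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Minimal diffeomorphisms in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homeomorphism between the ideal boundaries of two Hadamard surfaces of curvature at most $-1$ extends to a minimal diffeomorphism. When the curvatures are pinched and the boundary map is quasisymmetric, every such extension is bi-Lipschitz. Existence was known only when both surfaces have the same constant curvature. We then show that uniqueness fails, which answers a problem of Sagman in the negative: there are two negatively curved metrics on a closed surface, one of them hyperbolic, whose universal covers admit an infinite-dimensional family of bi-Lipschitz minimal diffeomorphisms that all extend to the identity of the circle.
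\end{abstract}
\maketitle

\section{Introduction}
\subsection{Minimal diffeomorphisms}
Let $X_1$ and $X_2$ be smooth Riemannian surfaces. We call a diffeomorphism $f:X_1\to X_2$ minimal when its graph has zero mean curvature in $X_1\times X_2$. Between closed hyperbolic surfaces there is exactly one such map in each isotopy class \cite{Sc}, and Markovi\'c showed that the uniqueness persists for arbitrary metrics on closed surfaces of genus at least $2$ \cite{M1}. On the hyperbolic plane, the isotopy class is replaced by a boundary map.

\begin{thm}[Bonsante--Schlenker \cite{BS}, Seppi--Smith--Toulisse \cite{SST}, Trebeschi \cite{Tre}]\label{known}
Every homeomorphism of $\partial\mathbb H^2$ extends to a unique minimal diffeomorphism of $\mathbb H^2$. The extension of a quasisymmetric map is quasiconformal.
\end{thm}

The proofs go through anti-de Sitter geometry, which requires the two factors to have the same constant curvature. For arbitrary metrics on the unit disk $\D$, Sagman proved that a quasiconformal minimal diffeomorphism with integrable Hopf differential is the only such map with its boundary values \cite{Sa}. He predicted that existence holds for complete metrics of pinched negative curvature, and posed the problem of proving uniqueness in that setting for all quasisymmetric boundary maps \cite[Problem A]{Sa}. Sagman and \v Sari\'c recently carried the result for integrable differentials over to other surfaces, and they record that both existence and uniqueness remain open without integrability \cite[\S1.3]{SS}.

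We settle both questions. A Hadamard surface is a complete simply connected Riemannian surface $X$ with curvature $K\le0$. We write $\overline X=X\cup\partial X$ for its visual compactification, and extensions of boundary maps are always meant to be continuous on $\overline X$. Multiplying both metrics by the same constant preserves minimality, so we normalize a negative upper curvature bound to be $-1$.

\begin{thma}
Let $X_1$ and $X_2$ be Hadamard surfaces with $K\le-1$. Every homeomorphism $\varphi:\partial X_1\to\partial X_2$ extends to a minimal diffeomorphism $X_1\to X_2$.
\end{thma}

No lower curvature bound is needed. If there is one, then by the Schwarz lemmas of Ahlfors and Yau \cite{Y}, each $X_i$ is isometric to $\D$ with a conformal metric bi-Lipschitz to the Poincar\'e metric. Thus $\partial X_i=\partial\D$, and it makes sense to ask that $\varphi$ be quasisymmetric.

\begin{thmb}
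Let $X_1$ and $X_2$ be Hadamard surfaces with $-b^2\le K\le-1$, and let $\varphi:\partial X_1\to\partial X_2$ be quasisymmetric. Every minimal diffeomorphism that extends $\varphi$ is bi-Lipschitz, and in particular quasiconformal, with a constant depending only on $b$ and the quasisymmetry constant of $\varphi$.
\end{thmb}

Theorems A and B are the analogues for minimal diffeomorphisms of the Schoen conjecture for harmonic maps, proved by Markovi\'c \cite{M2} and in variable curvature by Benoist--Hulin \cite{BH1,BH2}. We use neither those results nor Theorem \ref{known}.

\subsection{Non-uniqueness}
Quasiconformal harmonic extensions are unique in pinched negative curvature \cite{BH1}. Minimal extensions are not.

\begin{thmc}
There is a closed Riemann surface $S$ of genus $2$ with smooth conformal metrics $\sigma_1$ and $\sigma_2$, the first hyperbolic and the second negatively curved, whose lifts to $\D$ have the following property. There is a continuous family of pairwise distinct bi-Lipschitz minimal diffeomorphisms
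\[
f_x:(\D,\sigma_1)\to(\D,\sigma_2),
\]
parametrized by the unit ball of $\ell^\infty$, all of which extend to the identity on $\partial\D$. The same holds for every pair of metrics on $S$ sufficiently $C^\infty$-close to $(\sigma_1,\sigma_2)$.
\end{thmc}

Since $S$ is compact, the lifted metrics are complete and have pinched negative curvature. So \cite[Problem A]{Sa} has a negative answer.

\begin{remark}
All of the maps $f_x$ are stable \cite[Theorem A$'$]{Sa}. At most one has integrable Hopf differential \cite[Theorem A]{Sa}, and at most one descends to $S$ \cite{M1}. The earlier example of non-uniqueness \cite[Example A]{Sa} uses an incomplete flat metric.
\end{remark}

\subsection{Outline of the argument}
\subsubsection{Theorems A and B}
We solve the Plateau problem over large balls and pass to a limit, as is done for scalar minimal graphs in \cite{GR}. Two estimates make this possible in codimension $2$. The first says that a minimal surface whose boundary avoids a quadrant, meaning a product of two half-planes, cannot enter the quadrant to depth more than $4$. This substitutes for the anti-de Sitter convex hull of \cite{BS}. It is modelled on Guirardel's description of cores in products of trees \cite{G}, which is also used in \cite{Sa}. The second is an interior gradient estimate in terms of the oscillation. In higher codimension such an estimate was known for area-decreasing maps \cite{Wang}. We use injectivity instead, together with the principle, familiar from \cite{Wo,Mi,AMM}, that a harmonic map of large dilatation stretches one foliation of its Hopf differential and collapses the other.

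\subsubsection{Theorem C}
The identity is conformal, hence minimal. We show that its Jacobi operator, acting on bounded vector fields on a Schottky cover of $S$, has a right inverse and a large kernel. The cover is a trivalent tree of pairs of pants, and the operator reduces to a matrix indexed by the edges. When the cuffs are short, this matrix is close to a product $(I-B)^*A(I-B)$. Here $A$ is block diagonal and positive, and $B$ passes the value on an edge to its two children with coefficients of some modulus $t$. The product is invertible on $\ell^2$ when $t<1/\sqrt2$, but it has a kernel on $\ell^\infty$ as soon as $t>1/2$. We reach this range by taking $\sigma_2$ close to a flat metric with one cone point of angle $4\pi$ in each pair of pants. That invertibility on $\ell^2$ and on $\ell^\infty$ can differ on free groups is well known; see \cite{Je,Te}.

\subsection{Future perspectives}
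Our construction gives no useful bound on the pinching of $\sigma_2$, and it would be interesting to know how much pinching restores uniqueness. We also leave open whether uniqueness holds when the two curvatures are constant but different. Finally, equivariance of the extension can no longer be deduced from uniqueness. An equivariant version of Theorem A for groups with non-compact quotient will therefore need a separate argument.

\section{Harmonic maps}
\subsection{Harmonic diffeomorphisms}
Let $\Sigma$ be a Riemann surface and $h$ an orientation preserving harmonic diffeomorphism from $\Sigma$ onto an open subset of a Riemannian surface $(X,\sigma)$. In conformal coordinates, set
\[
H=\sigma(h)|h_z|^2,\qquad L=\sigma(h)|h_{\bar z}|^2,\qquad \phi=\sigma(h)h_z\overline{h_{\bar z}}\,dz^2 .
\]
The Hopf differential $\phi$ is holomorphic, and $|\phi|^2=HL$. We will use the conformal metric $g=H|dz|^2$ and the function $w=\frac12\log(H/L)\in(0,\infty]$. With respect to $g$, the singular values of $dh$ are $1\pm e^{-w}$, so $h$ is $2$-Lipschitz. The Bochner formula \cite{SY} reads
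\begin{equation}\label{bochner}
4(\log H)_{z\bar z}=-2K(h)(H-L).
\end{equation}
Hence $g$ has curvature $K_g=(1-e^{-2w})K(h)$. If $\phi\not\equiv0$ and its zeros $p$ have orders $m_p$, then
\begin{equation}\label{weq}
\Delta_gw=-2(1-e^{-2w})K(h)-2\pi\sum_p m_p\delta_p .
\end{equation}
In a coordinate $z=x+iy$ in which $\phi=dz^2$,
\begin{equation}\label{natural}
g=e^w|dz|^2,\qquad h^*\sigma=4\cosh^2(w/2)\,dx^2+4\sinh^2(w/2)\,dy^2 .
\end{equation}
If $\Sigma$ is the graph of a minimal diffeomorphism, with the induced conformal structure, then the two projections $h_1,h_2$ are harmonic diffeomorphisms with opposite Hopf differentials. We always orient the surfaces so that both preserve orientation.

We recall two standard facts.

\begin{lem}[Cheng \cite{Ch}]\label{cheng}
Consider a compact geodesic ball of radius $r$ in a surface with $-b^2\le K\le 0$. If a harmonic map from this ball to a Hadamard manifold has image of diameter at most $D$, then its derivative at the center has norm at most $C(b,r)D$.
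\end{lem}

\begin{lem}\label{height}
Let $\phi$ be a holomorphic quadratic differential on a simply connected Riemann surface, and let $c$ be a vertical segment of $\phi$-length $\ell$ containing no zero. Every path joining the endpoints of $c$ satisfies $\int|\operatorname{Im}\sqrt\phi|\ge\ell$.
\end{lem}

Indeed, all but countably many of the horizontal trajectories through $c$ are properly embedded lines that meet $c$ once, and so they separate its endpoints \cite[\S14]{St}.

\subsection{The Dirichlet problem on balls}
\begin{prop}\label{dirichlet}
Let $\Omega_1,\Omega_2$ be open geodesic balls in Hadamard surfaces $X_1,X_2$. Every diffeomorphism $\partial\Omega_1\to\partial\Omega_2$ extends to a homeomorphism $\overline\Omega_1\to\overline\Omega_2$ that is a minimal diffeomorphism in the interior.
\end{prop}
\begin{proof}
The graph of the boundary map is a smooth Jordan curve $\Gamma$ in the Hadamard manifold $X_1\times X_2$. By the solution of the Plateau problem, there is a continuous map $(h_1,h_2):\overline\D\to X_1\times X_2$, harmonic and weakly conformal in $\D$, that takes $\partial\D$ homeomorphically onto $\Gamma$ (see \cite{Mo,HH}, and \cite{LW} for existence without assumptions at infinity). Each $h_i$ is harmonic and takes $\partial\D$ homeomorphically onto the convex curve $\partial\Omega_i$. By Jost's version of the Rad\'o--Kneser--Choquet theorem \cite{Jo}, these boundary values have a harmonic extension that is a diffeomorphism $\D\to\Omega_i$. Harmonic extensions are unique in non-positive curvature, so this extension is $h_i$. The required map is $h_2\circ h_1^{-1}$.
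\end{proof}

\section{Proofs of existence and regularity}
\subsection{Quadrants}
In this subsection $X_1$ and $X_2$ are Hadamard surfaces with $K\le-1$. A half-plane $V\subset X_i$ is the closure of one side of a complete geodesic. It accumulates on a closed arc $\partial_\infty V\subset\partial X_i$, and every non-degenerate proper closed arc arises in this way. The closures in $\overline X_i$ of the half-planes whose arcs contain $\xi$ in their interior form a neighbourhood basis at $\xi$. If $x_n\to\xi\in\partial X_i\setminus\partial_\infty V$, then $d(x_n,V)\to\infty$.

\begin{prop}\label{quadrant}
Let $V_i\subset X_i$ be half-planes and define $d_i(x_1,x_2)=d(x_i,V_i)$. Let $\Sigma\subset X_1\times X_2$ be a minimal surface without boundary. If $\min(d_1,d_2)\le1$ outside a compact subset of $\Sigma$, then $\min(d_1,d_2)\le4$ on $\Sigma$.
\end{prop}
\begin{proof}
Set $a_i=e^{-d_i/3}$ and $u=a_1+a_2$. It suffices to show that $u\ge e^{-1/3}$ on $\Sigma$, since this gives $\min(d_1,d_2)\le1+3\log2<4$. If the inequality fails, then $u|_\Sigma$ attains its minimum at a point $p$ where $d_1,d_2>1$. Both functions are smooth near $p$.

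Complete $n_i=\nabla d_i$ to an orthonormal basis $n_i,t_i$ of the tangent plane of $X_i$. Let $\nu_i$ and $\tau_i$ be the squared lengths of the projections of $n_i$ and $t_i$ to $T_p\Sigma$, so that $\nu_1+\nu_2+\tau_1+\tau_2=2$. The curves at distance $d$ from a geodesic have curvature at least $\tanh d$. Since $\Sigma$ is minimal, it follows that $\Delta_\Sigma d_i\ge\tau_i\tanh1$ at $p$.

Assume without loss of generality that $a_1\ge a_2$ at $p$. As $p$ is critical, $a_1n_1+a_2n_2$ is normal to $\Sigma$. This has two consequences. First, $a_1^2\nu_1=a_2^2\nu_2$, so $a_1\nu_1\le a_2\nu_2\le a_2$. Second, the plane spanned by $n_1,n_2$ contains a normal vector, so $\nu_1+\nu_2\le1$ and $\tau_1+\tau_2\ge1$. Therefore
\[
\Delta_\Sigma u(p)=\sum_{i=1}^2a_i\Big(\frac{\nu_i}{9}-\frac{\Delta_\Sigma d_i}{3}\Big)\le a_2\Big(\frac29-\frac{\tanh1}{3}\Big)<0,
\]
which is impossible at a minimum.
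\end{proof}

\begin{defn}
Let $\varphi:\partial X_1\to\partial X_2$ be a homeomorphism. A pair of half-planes $(V_1,V_2)$ is admissible if the interiors of $\varphi(\partial_\infty V_1)$ and $\partial_\infty V_2$ cover $\partial X_2$.
\end{defn}

For an admissible pair, $\min(d_1,d_2)$ vanishes at all points of $X_1\times X_2$ in some neighbourhood of the graph of $\varphi$ in $\overline X_1\times\overline X_2$.

\subsection{The gradient estimate}
\begin{prop}\label{gradient}
Let $f:\Omega_1\to\Omega_2$ be a minimal diffeomorphism between convex open subsets of Hadamard surfaces. Suppose that $\overline B(x,2)\subset\Omega_1$, that $K\ge-b^2$ on this ball, and that $f(\overline B(x,1))$ has diameter at most $D$, where $D\ge1$. Then $|df(x)|\le e^{CD}$, with $C$ depending only on $b$.
\end{prop}

Let $\Sigma$ be the graph of $f$, let $h_1,h_2$ be the projections, and let $\phi,g,w$ be the data of $h_1$. Constants in this subsection depend only on $b$.

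\begin{lem}\label{harnack}
There are $\delta_0\in(0,1]$ and $C_0\ge1$ with the following property. If $h_1(q)\in\overline B(x,1)$ and $w(q)\le\delta_0$, then $w\le C_0w(q)$ on the $g$-ball of radius $1/32$ about $q$.
\end{lem}
\begin{proof}
Since $h_1$ is $2$-Lipschitz, $g$-geodesics of length $1/2$ from $q$ stay in the compact set $h_1^{-1}(\overline B(x,2))$, on which $-b^2\le K_g\le0$. Pull everything back by the exponential map to the ball $B_{1/2}\subset T_q\Sigma$. By the Rauch comparison theorem, $\Delta_g$ becomes a uniformly elliptic operator in divergence form. By (\ref{weq}),
\begin{equation}\label{super}
\Delta_gw=Ww-2\pi\sum_p m_p\delta_p,\qquad 0\le W\le4b^2 .
\end{equation}
The truncations $\min(w,k)$ are positive Lipschitz supersolutions of $\Delta_g-4b^2$. Applying the weak Harnack inequality \cite[Theorem 8.18]{GT} and letting $k\to\infty$ gives $\int_{B_{1/4}}w\le Cw(q)$.

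Let $0\le\chi\le1$ be a fixed radial cutoff, supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. Laplacian comparison gives $|\Delta_g\chi|\le C$. Testing (\ref{super}) against $\chi$,
\[
2\pi\sum_{p\in B_{1/8}}m_p\le\int(4b^2\chi-\Delta_g\chi)\,w\le Cw(q).
\]
So if $\delta_0$ is small, $\phi$ has no zeros in $B_{1/8}$. There $\Delta_gw=Ww$, and the Harnack inequality \cite[Theorem 8.20]{GT} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
Let $p=h_1^{-1}(x)$. We claim that
\begin{equation}\label{wlower}
w(p)\ge\frac{\delta_0}{4D}\,C_0^{-64D-1}.
\end{equation}
Suppose not. Then $\phi(p)\ne0$. Let $c(s)$ be a vertical trajectory with $c(0)=p$, parametrized by $\phi$-length. The set
\[
Z=\{q\in\Sigma:h_1(q)\in\overline B(x,1),\ w(q)\le\delta_0\}
\]
is compact and contains no zero of $\phi$. Suppose that $c([0,s_0])\subset Z$ with $s_0\le D$. By (\ref{natural}), the $g$-speed of $c$ is $e^{w/2}<2$. Applying Lemma \ref{harnack} on successive intervals of length $1/64$, we find that $w<\delta_0/4D$ on $c([0,s_0])$. By (\ref{natural}) again, $h_1\circ c$ has speed $2\sinh(w/2)\le2w$, and hence length at most $1/2$. Thus $c(s_0)$ is in the interior of $Z$. It follows that $c$ is defined on $[0,D]$ and stays in $Z$.

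The points $h_2(c(0))$ and $h_2(c(D))$ therefore lie in $f(\overline B(x,1))$, and so they are joined in $\Omega_2$ by a geodesic of length at most $D$. On the other hand, $h_2$ has Hopf differential $-\phi$, so by (\ref{natural}) its pullback metric is at least $4|\operatorname{Im}\sqrt\phi|^2$. Lemma \ref{height} shows that this geodesic has length at least $2D$. This contradiction proves (\ref{wlower}).

The closed $g$-ball of radius $1/2$ about $p$ is compact, and $h_2$ maps it into $f(\overline B(x,1))$. By Lemma \ref{cheng}, $|dh_2(p)|_g\le CD$. Hence $|df(x)|\le CD/(1-e^{-w(p)})$, and (\ref{wlower}) gives the result.
\end{proof}

\subsection{Proof of existence}
\begin{proof}[Proof of Theorem A]
Fix base points $o_i\in X_i$ and set $\Omega_i^n=B(o_i,n)$. Geodesic rays identify both $\partial\Omega_i^n$ and $\partial X_i$ with the unit circle of $T_{o_i}X_i$. Choose diffeomorphisms $\varphi_n$ between these circles that converge uniformly to $\varphi$. Viewing $\varphi_n$ as a map $\partial\Omega_1^n\to\partial\Omega_2^n$, let $f_n:\Omega_1^n\to\Omega_2^n$ be the extension given by Proposition \ref{dirichlet}. The boundary curves of the graphs of the $f_n$ converge in $\overline X_1\times\overline X_2$ to the graph of $\varphi$. By Proposition \ref{quadrant}, for each admissible pair and all sufficiently large $n$,
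\begin{equation}\label{trap}
\min\big(d(x,V_1),d(f_n(x),V_2)\big)\le4\qquad\text{for all }x\in\Omega_1^n .
\end{equation}

We claim that along any subsequence, and for any $x_n\in\Omega_1^n$ and $\xi\in\partial X_1$,
\begin{equation}\label{equi}
x_n\to\xi\quad\Longleftrightarrow\quad f_n(x_n)\to\varphi(\xi).
\end{equation}
By symmetry and compactness, it is enough to rule out that $x_n\to\xi$ while $f_n(x_n)\to y\in\overline X_2\setminus\{\varphi(\xi)\}$. In that case, take a half-plane $V_2$ whose arc contains $\varphi(\xi)$ in its interior, so small that $d(f_n(x_n),V_2)>4$ for large $n$. We can complete it to an admissible pair with $\xi\notin\partial_\infty V_1$. Then $d(x_n,V_1)\to\infty$, contradicting (\ref{trap}).

By (\ref{equi}), the sequences $f_n$ and $f_n^{-1}$ are uniformly bounded on compact sets. By Proposition \ref{gradient}, they are uniformly Lipschitz on compact sets. After passing to a subsequence, they converge locally uniformly to mutually inverse locally Lipschitz maps $f$ and $f^{-1}$. If $x_k\to\xi\in\partial X_1$, choose an increasing sequence $n_k$ with $d(f_{n_k}(x_k),f(x_k))\le1$. Then (\ref{equi}) shows that $f(x_k)\to\varphi(\xi)$. So $f$ extends $\varphi$.

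It remains to see that $f$ is smooth and minimal. Fix a ball $\Omega\subset X_1$. Parametrize the graph of $f_n|_\Omega$ conformally by $(h_1^n,h_2^n):\D\to X_1\times X_2$, with $h_1^n(0)$ the center of $\Omega$. The maps $h_1^n:\D\to\Omega$ are uniformly quasiconformal, so a subsequence converges to a quasiconformal homeomorphism $h_1:\D\to\Omega$. By Lemma \ref{cheng} and elliptic regularity, $(h_1^n,h_2^n)$ converges smoothly on compact sets, and the limit $(h_1,f\circ h_1)$ is harmonic and weakly conformal. By (\ref{bochner}), the functions $\log H$ associated with the $h_1^n$ are locally uniformly bounded above and have locally uniformly bounded Laplacians. By Harnack's inequality, the function $H$ of $h_1$ is either positive everywhere or identically zero. The second case would make $h_1$ constant. So $H>0$, and the quasiconformal map $h_1$ is a diffeomorphism. Thus $f$ is smooth with minimal graph. Since $f^{-1}$ is locally Lipschitz, $f$ is a diffeomorphism.
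\end{proof}

\subsection{Quasisymmetric boundary maps}
\begin{proof}[Proof of Theorem B]
The Douady--Earle extension of $\varphi$ is bi-Lipschitz for the Poincar\'e metric \cite{DE}, so $\varphi$ has a $k$-bi-Lipschitz extension $F:X_1\to X_2$. By the Morse lemma, $F$ maps each complete geodesic into the $m$-neighbourhood of the geodesic with the corresponding endpoints. Both $k\ge1$ and $m$ depend only on $b$ and the quasisymmetry constant.

Let $f$ be a minimal diffeomorphism extending $\varphi$. Fix $x\in X_1$ and suppose that $R=d(F(x),f(x))>0$. Draw the two complete geodesics that cross the segment from $F(x)$ to $f(x)$ orthogonally, at distances $R/3$ and $2R/3$ from $F(x)$. The first bounds a half-plane $V_2'$ containing $f(x)$, and the second bounds a half-plane $V_2$ containing $F(x)$. Define $V_1\subset X_1$ by $\varphi(\partial_\infty V_1)=\partial_\infty V_2'$. The pair $(V_1,V_2)$ is admissible, so Proposition \ref{quadrant} applies to the graph of $f$.

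Every point of $V_1$ lies on a complete geodesic with both endpoints in $\partial_\infty V_1$. Hence $F(V_1)$ lies in the $m$-neighbourhood of $V_2'$, and
\[
R/3=d(F(x),V_2')\le k\,d(x,V_1)+m,\qquad R/3=d(f(x),V_2).
\]
One of $d(x,V_1)$ and $d(f(x),V_2)$ is at most $4$, so $R\le3(4k+m)$. Consequently $f$ maps unit balls to sets of uniformly bounded diameter, and Proposition \ref{gradient} bounds $|df|$. The same argument applies to $f^{-1}$.
\end{proof}

\section{The counterexample to uniqueness}
\subsection{The Jacobi operator}
Let $S$ be a closed Riemann surface with conformal metrics $\sigma_i=\sigma_i(z)|dz|^2$, where $\sigma_1$ is hyperbolic, and let $Y\to S$ be a covering. Fix $\alpha\in(0,1)$, and write $C_b^{k,\alpha}$ for the Banach spaces of tensors on $Y$ with finite $C^{k,\alpha}$ norm with respect to $\sigma_1$. Define a conformal metric $\rho$, and an operator on vector fields $v=v(z)\partial_z$, by
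\[
\frac1\rho=\frac1{\sigma_1}+\frac1{\sigma_2},\qquad \mathcal Jv=(\rho\,v_{\bar z})_z\;dz\,d\bar z^2 .
\]

\begin{prop}\label{ift}
Suppose that $\mathcal J:C_b^{2,\alpha}\to C_b^{0,\alpha}$ has a bounded right inverse and that its kernel contains an isomorphic copy of $\ell^\infty$. Then the families $f_x$ described in Theorem C exist for $(\sigma_1,\sigma_2)$ and for all nearby pairs of metrics.
\end{prop}
\begin{proof}
For a small vector field $v$, set $f_v(y)=\exp_yv(y)$, using the exponential map of $\sigma_1$. Let $\mathcal M(v)$ be the Euler--Lagrange operator of the area of the graph of $f_v$. It vanishes exactly when the graph is minimal. It is a quasilinear second order operator lifted from the compact surface $S$, and so it defines a $C^1$ map from a neighbourhood of $0$ in $C_b^{2,\alpha}$ to $C_b^{0,\alpha}$. This map remains $C^1$ if we include as parameters the two metrics on $S$ used to compute the area, with the $C^5$ topology.

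We compute the linearization, which is a case of Simons' formula for holomorphic curves \cite{Si}. With $H=\sigma_2(f)|f_z|^2$ and $L=\sigma_2(f)|f_{\bar z}|^2$, the area density of the graph of a map $f$ near the identity is
\[
\sqrt{(\sigma_1+H-L)^2+4\sigma_1L}=\sigma_1+(H-L)+\frac{2\sigma_1L}{\sigma_1+H-L}+O(L^2).
\]
The first two terms are pullbacks of area forms and do not contribute to $\mathcal M$. For $f=f_v$, the rest equals $2\rho|v_{\bar z}|^2$ up to cubic terms. So $\mathcal M(0)=0$, and $d\mathcal M(0)$ is a non-zero constant multiple of $\mathcal J$.

The range of the right inverse is a closed complement of $\ker\mathcal J$. By the implicit function theorem, for all nearby pairs of metrics, the zero set of $\mathcal M$ contains a graph over a ball in $\ker\mathcal J$. These solutions are smooth by elliptic regularity. Lift each of them to $\D$. The resulting maps $y\mapsto\exp_yv(y)$ are pairwise distinct and uniformly $C^1$-close to the identity. Hence they are bi-Lipschitz diffeomorphisms that extend to the identity on $\partial\D$.
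\end{proof}

\subsection{A tree of pants}
Let $\eps>0$ be small and put $N=\log(1/\eps)$. Until Section \ref{end}, $c$ and $C$ denote positive constants independent of $\eps$. Let $\omega=e^{2\pi i/3}$. For $j\in\mathbb Z/3$, set
\[
w_j=\frac{z-\omega^j}{z+\omega^j},\qquad D_j=\{|w_j|<\eps\},\qquad P=\widehat\C\setminus(D_0\cup D_1\cup D_2),
\]
and let $g_j$ be the M\"obius involution $w_j\mapsto\eps^2/w_j$, which exchanges $D_j$ with its exterior. By Klein's combination theorem, the $g_j$ generate a free product $G$ of three groups of order $2$, and the pairs of pants $\gamma P$, $\gamma\in G$, tile the complement $Y\subset\widehat\C$ of a Cantor set. The words of even length form a Schottky group $G_0$, and $S=Y/G_0$ is a closed surface of genus $2$. The maps $z\mapsto\omega z$ and $z\mapsto1/z$ preserve $P$ and permute the $g_j$ by conjugation, so they act on $Y$ and on $S$.

The tiling is dual to a trivalent tree with vertex set $G$. Its edge set $E$ consists of the pairs $\{\gamma,\gamma g_j\}$, so the three edges at each vertex are labelled by $j\in\mathbb Z/3$.

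For $k\ne j$, we have $|g_j-\omega^j|\le C\eps^2$ and $|g_j'|\le C\eps^2$ on $D_k$. So for a reduced word $\gamma=g_{j_1}\cdots g_{j_n}$,
\begin{equation}\label{contract}
\gamma\Big(\bigcup_{k\ne j_n}D_k\Big)\ \text{ lies within $C\eps^2$ of $\omega^{j_1}$ and has diameter at most }(C\eps^2)^n .
\end{equation}
Let $p_j\notin Y$ be the fixed point in $D_j$ of the contraction $g_jg_{j+1}g_{j+2}$. Then $|p_j-\omega^j|\le C\eps^2$ and $g_jp_{j+1}=p_j$. Attach to each vertex the triple $T_\gamma=\gamma\{p_0,p_1,p_2\}$. Since $g_j$ exchanges $p_j$ and $p_{j+1}$, adjacent triples share two points, and
\begin{equation}\label{four}
T_\gamma\cup T_{\gamma g_j}=\{\gamma p_l,\ \gamma g_jp_l:\ l\ne j\}.
\end{equation}

\subsection{Quadratic differentials}
Let $\eta(a,a')=\frac{dz}{z-a'}-\frac{dz}{z-a}$, which is natural under M\"obius maps. For an edge $e=\{\gamma,\gamma g_j\}$, define
\[
\Theta_e=\prod_{l\ne j}\eta(\gamma p_l,\gamma g_jp_l).
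\]
Exchanging the ends of $e$ changes the sign of both factors, so $\Theta_e$ is well defined, and $\gamma^*\Theta_{\gamma e}=\Theta_e$ for all $\gamma$ and $e$. It is holomorphic on $Y$, with simple poles at the four points (\ref{four}). (Up to a constant, it is the classical differential that measures the variation of their cross-ratio.)

We compare $\Theta_e$ with the model differentials $q_j=\prod_{l\ne j}\eta(\omega^l,\omega^j)$. Each $q_j$ has a double pole with leading coefficient $1$ at $\omega^j$, and simple poles at the other two cube roots of unity. Put $q_{\gamma,e}=q_j$ if $e=\{\gamma,\gamma g_j\}$, and $q_{\gamma,e}=0$ if $\gamma\notin e$. We write $|\cdot|_\kappa$ for pointwise norms with respect to the length element $\kappa|dz|$, where
\[
\kappa(z)=\frac{(1+|z|^2)^{1/2}}{|z^3-1|}.
\]
Note that $|\eta(\omega^l,\omega^j)|_\kappa\le C$, and so $|q_j|_\kappa\le C$.

\begin{lem}\label{model}
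The numbers $r_{\gamma,e}=\sup_P|\gamma^*\Theta_e-q_{\gamma,e}|_\kappa$ satisfy $\sum_er_{\gamma,e}\le C\eps$ for each $\gamma$, and $\sum_\gamma r_{\gamma,e}\le C\eps$ for each $e$.
\end{lem}
\begin{proof}
On $P$ we have $|z-\omega^j|\ge c\eps$. So if $a,a'$ are within $C\eps^2$ of the same $\omega^j$, then on $P$
\begin{equation}\label{eta}
|\eta(a,a')|_\kappa\le\frac{C|a-a'|}{|z-\omega^j|^2\kappa(z)}\le\frac{C|a-a'|}{\eps}.
\end{equation}
By equivariance, it is enough to estimate $r_{1,e}$. If $e=\{1,g_j\}$ and $l\ne j$, then
\[
\eta(p_l,g_jp_l)=\eta(p_l,\omega^l)+\eta(\omega^l,\omega^j)+\eta(\omega^j,g_jp_l),
\]
and (\ref{eta}) gives $r_{1,e}\le C\eps$. The same decomposition shows that $|\eta(a,a')|_\kappa\le C$ on $P$ for all $a,a'\notin Y$.

If $e$ is at distance $n\ge1$ from the vertex $1$, write $e=\{\gamma,\gamma g_j\}$ with $\gamma=g_{j_1}\cdots g_{j_n}$ reduced and $j\ne j_n$. Let $l$ be the index different from $j$ and $j_n$. Both $\gamma p_l$ and $\gamma g_jp_l$ lie in the set (\ref{contract}). Thus one factor of $\Theta_e$ has norm at most $C(C\eps^2)^n/\eps$ and the other is bounded, which gives $r_{1,e}\le(C\eps)^n$. There are $3\cdot2^n$ edges at distance $n$ from a vertex and $2\cdot2^n$ vertices at distance $n$ from an edge. Summing proves the lemma.
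\end{proof}

In particular, the $\Theta_e$ are integrable on $Y$, with $L^1$ norms bounded independently of $e$. Also, for $x\in\ell^\infty(E)$, the series $\psi_x=\sum_e\overline{x_e}\,\Theta_e$ defines a holomorphic quadratic differential on $Y$. Since $q_0,q_1,q_2$ are linearly independent on the fixed disk $\{|z|\le1/2\}$, for small $\eps$ we have
\begin{equation}\label{psi}
c\|x\|_\infty\le\sup_{\gamma\in G}\,\sup_P|\gamma^*\psi_x|_\kappa\le C\|x\|_\infty .
\end{equation}

\begin{lem}\label{dbar}
Let $\mu$ be a bounded Beltrami form on $Y$ with $\int_Y\mu\,\Theta_e=0$ for all $e\in E$. Then $\mu=\bar\partial v$ for a vector field $v$ that depends linearly on $\mu$ and whose hyperbolic norm is at most $C(\eps)\|\mu\|_\infty$ everywhere on $Y$.
\end{lem}
\begin{proof}
Extend $\mu$ by zero to $\widehat\C$. There is a unique continuous vector field $v$ on $\widehat\C$ that solves $\bar\partial v=\mu$ and vanishes on $T_1$. It is given by a Cauchy integral, and its spherical norm is at most $C\|\mu\|_\infty$ \cite[Chapter V]{A}. By Stokes' theorem,
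\[
0=\int_Y\mu\,\Theta_e=-\pi\sum_pv(p)\operatorname{Res}_p\Theta_e(z),
\]
where $p$ runs over the four points (\ref{four}). The residues are non-zero. So if $v$ vanishes on the triple at one end of $e$, then it vanishes on the triple at the other. By induction, $v$ vanishes on every $T_\gamma$. Therefore $\gamma^*v$ is the normalized solution for $\gamma^*\mu$, and its spherical norm is also at most $C\|\mu\|_\infty$. This proves the lemma, because the hyperbolic metric of $Y$ is $G$-invariant and is comparable to the spherical metric on the compact set $P$.
\end{proof}

\subsection{The metrics}
Let $\sigma_1$ be the hyperbolic metric of $S$. Integrals below are taken with respect to Lebesgue measure in the coordinate $z$.

\begin{lem}\label{metric}
There is a smooth conformal metric $\sigma_2$ of negative curvature on $S$, with $G$-invariant lift, such that $\int_P\kappa^4/\rho\le CN^{10}$ and such that the Hermitian matrix
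\[
Q_{jk}=\int_P\frac{q_j\overline{q_k}}{\rho}
\]
is circulant, with eigenvalues satisfying
\begin{equation}\label{eigen}
\lambda_1\ge c,\qquad\lambda_1+c\le\lambda_2\le CN^3,\qquad\lambda_0\ge N^{10}.
\end{equation}
\end{lem}
\begin{proof}
We will choose $\sigma_2$ invariant under $z\mapsto\omega z$. This rotation permutes the $q_j$ cyclically, so $Q$ is circulant and is diagonalized by the finite Fourier transform. Comparing the coefficients of the double poles,
\[
\theta_k:=\frac1{\sqrt3}\sum_j\omega^{j(k-1)}q_j=\frac{3\sqrt3\,z^k}{(z^3-1)^2}\,dz^2,\qquad k=0,1,2 .
\]
So the eigenvalues are $\lambda_k=\lambda_k'+\lambda_k''$, where $\lambda_k'=\int_P|\theta_k|^2/\sigma_1$ and $\lambda_k''=\int_P|\theta_k|^2/\sigma_2$.

Comparing $Y$ with the thrice punctured sphere $\widehat\C\setminus T_1$, the Schwarz lemma gives $\sigma_1\ge c\kappa^2/N^2$ on $P$. Since $\int_P\kappa^2\le CN$, we get $\int_P\kappa^4/\sigma_1\le CN^3$, and hence $\lambda_k'\le CN^3$. Since $Y$ contains $\{|z|<3/4\}$, we also have $\sigma_1\le C$ on $\{|z|\le1/2\}$, and hence $\lambda_1'\ge c$. The isometry $z\mapsto1/z$ exchanges $\theta_0$ and $\theta_2$. Therefore $\lambda_0'=\lambda_2'$, and
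\[
2(\lambda_2'-\lambda_1')=\lambda_0'-2\lambda_1'+\lambda_2'=27\int_P\frac{(1-|z|^2)^2}{|z^3-1|^4\,\sigma_1}\ge c .
\]

The orbit $G\cdot0$ projects to two points $o_1,o_2\in S$. As $S$ has area $4\pi$, there is a unique function $u_0$ of mean zero with
\[
\Delta_{\sigma_1}u_0=2\pi(\delta_{o_1}+\delta_{o_2})-1 .
\]
Let $u_s$ be its evolution under the heat equation. For $s>0$ it is smooth, and $1+\Delta_{\sigma_1}u_s>0$ because the heat kernel is positive. So $e^{2u_s}\sigma_1$ has curvature $-e^{-2u_s}(1+\Delta_{\sigma_1}u_s)<0$. This metric is invariant under $G$ and under $z\mapsto\omega z$. Let $\sigma_2$ be the constant multiple of it for which $\int_P\kappa^4/\sigma_2=N^{10}$.

As $s\to0$, we have $u_s\to u_0$ uniformly on compact subsets of $P\setminus\{0\}$. Near $0$ we have $u_0=\log|z|+O(1)$, so by Fatou's lemma the integral of $e^{-2u_s}$ over any neighbourhood of $0$ tends to infinity. Hence the measures $\kappa^4/\sigma_2$ on $P$ converge weakly to $N^{10}\delta_0$, and $(\lambda_0'',\lambda_1'',\lambda_2'')\to(27N^{10},0,0)$. Any sufficiently small $s$, depending on $\eps$, gives (\ref{eigen}).
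\end{proof}

\subsection{The matrix on the tree}
With these metrics, define a matrix indexed by $E$ by
\[
M_{ee'}=\int_Y\frac{\Theta_e\overline{\Theta_{e'}}}{\rho}.
\]
Throughout this subsection, $\|\cdot\|$ is the operator norm on $\ell^\infty(E)$ and a star denotes the conjugate transpose.

\begin{prop}\label{matrix}
For $\eps$ sufficiently small, $M:\ell^\infty(E)\to\ell^\infty(E)$ has a bounded right inverse, and its kernel is isomorphic to $\ell^\infty$.
\end{prop}

Let $M^0$ be the sum over all vertices of a copy of $Q$, acting on the three edges at that vertex according to their labels. In other words, $M^0_{ee'}=\sum_\gamma\int_Pq_{\gamma,e}\overline{q_{\gamma,e'}}/\rho$. Splitting the integral defining $M_{ee'}$ over the tiles, Lemmas \ref{model} and \ref{metric} give
\begin{equation}\label{error}
\|M-M^0\|=\sup_e\sum_{e'}|M_{ee'}-M^0_{ee'}|\le C\eps\int_P\frac{\kappa^4}{\rho}\le C\eps N^{10}.
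\end{equation}
We study $M^0$ through a Cayley transform of $Q$.

\begin{lem}\label{cayley}
For $\eps$ sufficiently small, there is $\zeta\ge c$ such that the matrix $W=(\zeta-Q)(\zeta+Q)^{-1}$ has zero diagonal, and all of its other entries have the same modulus $t$, where
\[
\tfrac12+cN^{-6}\le t\le\tfrac1{\sqrt2}.
\]
\end{lem}
\begin{proof}
For $\zeta>0$, the eigenvalues of $W$ are $s_k=(\zeta-\lambda_k)/(\zeta+\lambda_k)\in(-1,1)$. Their sum increases from $-3$ to $3$ with $\zeta$, and we choose $\zeta$ to make it zero. As $W$ is Hermitian and circulant, it then has zero diagonal, and its other entries have a common modulus $t$ with $6t^2=\sum s_k^2\le3$. Using $s_1+s_2=-s_0$,
\[
4t^2=s_0^2+\tfrac13(s_1-s_2)^2 .
\]
By (\ref{eigen}), $s_0<s_2<s_1$. So $s_1>0$ and $2s_2<-s_0<1$, which means that $\lambda_1<\zeta<3\lambda_2$. It follows that
\[
s_1-s_2=\frac{2\zeta(\lambda_2-\lambda_1)}{(\zeta+\lambda_1)(\zeta+\lambda_2)}\ge\frac{\lambda_2-\lambda_1}{4\lambda_2}\ge cN^{-3},
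\qquad 1-s_0^2\le\frac{4\zeta}{\lambda_0}\le CN^{-7}.
\]
Thus $4t^2\ge1+cN^{-6}$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{matrix}]
Fix an end of the tree. At each vertex, call the edge pointing to that end the parent, and the other two edges its children. Every edge is the parent at one of its endpoints and a child at the other.

Consider one vertex. Let $p$ be its parent edge and $\mathbf e_p\in\C^3$ the corresponding basis vector. Put
\[
Q'=Q+\zeta I-2\zeta\,\mathbf e_p\mathbf e_p^*,\qquad \beta=(I+W)\mathbf e_p=2\zeta(\zeta+Q)^{-1}\mathbf e_p .
\]
Passing from $Q$ to $Q'$ subtracts $\zeta$ from the diagonal entry of the parent and adds $\zeta$ to those of the children. These changes cancel on every edge, so $M^0$ is also the sum of the matrices $Q'$. By Lemma \ref{cayley}, $\beta_p=1$ and the other two entries of $\beta$ have modulus $t$. Moreover $Q'\beta=2\zeta\mathbf e_p-2\zeta\mathbf e_p=0$. Hence, for $x\in\C^3$,
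\[
x^*Q'x=(x-x_p\beta)^*Q'(x-x_p\beta).
\]
The vector $x-x_p\beta$ is supported on the two children, where $Q'$ restricts to a $2\times2$ block of $Q+\zeta I$.

Let $A$ be the block diagonal matrix on $E$ formed by these blocks. Define $B$ by $(Bx)_e=\beta_ex_{p(e)}$, where $p(e)$ is the parent of $e$ and $\beta$ is the vector at their common vertex. Summing over the vertices, we obtain
\[
M^0=(I-B^*)A(I-B).
\]
All of these matrices have boundedly many entries in each row and column, so the identity holds on $\ell^\infty(E)$. We have $\|A^{-1}\|\le C$ and $\|B\|=t\le1/\sqrt2$.

Each edge has two children, so $B^*B=2t^2I$. Set $R=B/(2t^2)$. Then
\[
B^*R=I,\qquad I-B^*=B^*(R-I),\qquad\|R\|=\frac1{2t}\le1-cN^{-6}.
\]
Therefore $M^0=B^*U$, where $U=(R-I)A(I-B)$ is invertible on $\ell^\infty(E)$ and $\|U^{-1}\|\le CN^6$. In particular, $U^{-1}R$ is a right inverse of $M^0$. By (\ref{error}),
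\[
\|MU^{-1}R-I\|\le C\eps N^{16},
\]
which is less than $1$ for small $\eps$. So $M$ has the bounded right inverse $U^{-1}R(MU^{-1}R)^{-1}$.

The kernels of $M$ and $M^0$ are both closed complements of the range of $U^{-1}R$, so they are isomorphic. Finally, $\ker M^0=U^{-1}\ker B^*$, and $\ker B^*$ is cut out by one equation $\overline{\beta_e}x_e+\overline{\beta_{e'}}x_{e'}=0$ for the children $e,e'$ at each vertex. It is therefore isomorphic to $\ell^\infty(G)$.
\end{proof}

\subsection{Proof of non-uniqueness}\label{end}
\begin{proof}[Proof of Theorem C]
Fix $\eps$ small enough for (\ref{psi}) and Proposition \ref{matrix}, and take $S$, $Y$, $\sigma_1$ and $\sigma_2$ as above. We check the hypotheses of Proposition \ref{ift}.

For a bounded Beltrami form $\mu$ on $Y$, let $\Pi\mu=(\int_Y\mu\,\Theta_e)_{e\in E}$. This defines a bounded operator into $\ell^\infty(E)$. By Lemma \ref{dbar} and the interior Schauder estimates for $\bar\partial$, there is a bounded linear map that assigns to each $\mu\in C_b^{1,\alpha}$ with $\Pi\mu=0$ a vector field $v\in C_b^{2,\alpha}$ with $\bar\partial v=\mu$.

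For $x\in\ell^\infty(E)$, set $\mu_x=\overline{\psi_x}/\rho$. By (\ref{psi}) and the Cauchy estimates, $x\mapsto\mu_x$ is an isomorphic embedding of $\ell^\infty(E)$ into $C_b^{1,\alpha}$. By construction,
\[
(\rho\mu_x)_z=0,\qquad\Pi\mu_x=Mx .
\]
If $x\in\ker M$, then $\mu_x=\bar\partial v_x$ with $v_x\in C_b^{2,\alpha}$ and $\mathcal Jv_x=0$. So $x\mapsto v_x$ embeds $\ker M\cong\ell^\infty$ isomorphically in $\ker\mathcal J$.

To find a right inverse, first consider the operator $\mathcal J_1v=(\sigma_1v_{\bar z})_z$. Since $\sigma_1$ has curvature $-1$, commuting covariant derivatives gives $4\sigma_1^{-2}\mathcal J_1=-(\nabla^*\nabla+1)$. The operator $\nabla^*\nabla+1$ is an isomorphism $C_b^{2,\alpha}\to C_b^{0,\alpha}$. Indeed, by the maximum principle, the Dirichlet solutions of $(\nabla^*\nabla+1)v=F$ on an exhaustion of $Y$ satisfy $|v|\le\sup|F|$, and they subconverge by the Schauder estimates. Injectivity follows from the Omori--Yau maximum principle.

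Now let $F\in C_b^{0,\alpha}$ be given. The Beltrami form $\nu=(\sigma_1/\rho)\,\bar\partial(\mathcal J_1^{-1}F)$ lies in $C_b^{1,\alpha}$ and satisfies $(\rho\nu)_z=F$. Use the right inverse of $M$ to solve $Mx=-\Pi\nu$. Then $\Pi(\nu+\mu_x)=0$, so $\nu+\mu_x=\bar\partial v$ with $v\in C_b^{2,\alpha}$, and $\mathcal Jv=F$. Each step is linear and bounded, so $F\mapsto v$ is a bounded right inverse of $\mathcal J$. Proposition \ref{ift} completes the proof.
\end{proof}

\end{document}
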